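\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,a4wide}
\newcommand{\fl}[1]{{\lfloor #1\rfloor}}
\newcommand{\ce}[1]{{\lceil #1\rceil}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Monitoring for unit roots]{Limit laws of variance-ratio monitoring by bounded convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Steland (2007) gives the functional limit of a kernel-weighted variance-ratio process for an $I(1)$ time series. We prove it by writing the process as a kernel sum of numbers between $0$ and $1$ and applying bounded convergence. No almost sure representation, tightness argument or smoothness estimate for the kernel is needed. The proof works on the whole interval $[0,1]$ and admits discontinuous kernels. The same lemma gives the limit processes for stationary series, the local-to-unity model and two change-point models. We also derive the $I(1)$ limit law of the stopping time for every positive control limit.
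\end{abstract}
\maketitle

\section*{Introduction}

One way to tell a random walk from a stationary series is to compare the size of its partial sums with the size of its terms. This comparison underlies the fixed-sample tests of Kwiatkowski et al.\ (1992) and Breitung (2002). Steland (2007) turned it into a monitoring procedure: a kernel-weighted ratio is recomputed after each observation, and a signal is given when it crosses a control limit. The control limit is chosen by means of his main result, Theorem~2.1, which identifies the limit of the ratio process for $I(1)$ data.

The original proof treats numerator and denominator as two processes. It finds the limit of each, using the Skorohod/Dudley/Wichura theorem and the Lipschitz property of the kernel for the numerator, in a step whose details are not given. It then obtains joint convergence from finite-dimensional distributions and tightness, and finally divides.

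Our proof divides first, term by term. By the Cauchy--Schwarz inequality,
\[
  0\le \frac{(Y_1+\dots+Y_i)^2}{n\,(Y_1^2+\dots+Y_n^2)}\le 1,\qquad 1\le i\le n,
\]
whatever the data are, and the statistic at time $n$ is a kernel sum of these numbers. It therefore suffices to find their pointwise limits, which are ratios of limits of Riemann sums. Uniformity in time and continuity of the limit follow together, even where the denominator tends to zero. The whole argument consists of Lemma~\ref{L} and the proof of Theorem~\ref{main}.

The closest other work known to us is Steland (2008), which treats polynomial regression residuals, again for Lipschitz kernels and on intervals bounded away from $0$. The tools used below are classical. Continuous mapping is the usual route to unit root asymptotics, as in Breitung (2002), and the version for varying maps is due to H.~Rubin. The link between continuous and uniform convergence goes back to Hahn and Carath\'eodory. For the stopping time we use the method of conditioning a Gaussian measure on parallel lines, see Davydov, Lifshits and Smorodina (1998). Our contribution is the reduction that lets these tools apply directly.

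Section~1 fixes the notation. Section~2 proves the main theorem and then treats the stopping time, $I(0)$ series and local-to-unity series. Section~3 deals with change-points.

\section{Preliminaries, statistic, and assumptions}

Let $B$ be standard Brownian motion and let $\Rightarrow$ denote weak convergence in the Skorohod topology. Following Steland (2007), we call $\{u_n\}$ an $I(0)$ series if, for some $\sigma>0$,
\[
  W_N(t)=N^{-1/2}\sum_{j=1}^{\fl{Nt}}u_j\Rightarrow\sigma B(t)\qquad\text{in }D[0,1].
\]
A series $\{Y_n\}$ is $I(1)$ if its differences are $I(0)$ and
\begin{equation}\label{I1}
  X_N(t)=N^{-1/2}Y_{\fl{Nt}}\Rightarrow\sigma B(t)\qquad\text{in }D[0,1].
\end{equation}

Throughout, the kernel $K$ is bounded and continuous at Lebesgue almost every point. This covers the Lipschitz densities of Steland (2007) as well as the rectangular window. We put $K_h(z)=K(z/h)/h$, where $h=h_N$ satisfies $N/h\to\zeta\in(0,\infty)$.

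With $n=\fl{Ns}$ and the convention $0/0=0$, the variance-ratio process is
\[
  U_N(s)=\frac{n^{-3}\sum_{i=1}^n\bigl(\sum_{j=1}^iY_j\bigr)^2K_h(i-n)}{n^{-2}\sum_{j=1}^nY_j^2},\qquad s\in[1/N,1],
\]
and $U_N(s)=0$ for $s<1/N$. Equivalently,
\begin{equation}\label{rep}
  U_N(s)=\sum_{i=1}^nK_h(i-n)\,q_N(i,n),\qquad
  q_N(i,n)=\frac{\bigl(\sum_{j\le i}Y_j\bigr)^2}{n\sum_{j\le n}Y_j^2}\in[0,1].
\end{equation}
Its counterpart for a bounded measurable function $x$ is
\[
  \Phi(x)(s)=\frac{\zeta\int_0^sK(\zeta(r-s))\bigl[\int_0^rx(t)\,dt\bigr]^2dr}{s\int_0^sx(t)^2\,dt},\qquad s\in[0,1].
\]
Neither expression changes when the data are multiplied by a nonzero constant.

We use the continuous mapping theorem in the following form (Billingsley, 1968, Theorem~5.5).

\medskip\noindent
{\bf CMT.} {\em Let $X_N\Rightarrow X$ in $D[0,1]$, where $X$ lies a.s.\ in a Borel set $G\subset C[0,1]$. Let $T_N:D[0,1]\to D[0,1]$ be measurable maps such that $T_N(x_N)\to T(x)$ uniformly whenever $x_N\to x\in G$ uniformly. Then $T_N(X_N)\Rightarrow T(X)$.}
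\medskip

This is a direct consequence of the portmanteau theorem. Indeed, for closed $F$ let $F_l$ be the closure of $\bigcup_{N\ge l}T_N^{-1}F$. Then $\limsup_NP(T_N(X_N)\in F)\le P(X\in F_l)$ for every $l$. The sets $F_l$ decrease, and $G\cap\bigcap_lF_l\subset T^{-1}F$ because Skorohod convergence to a continuous function is uniform.

All our maps $T_N$ are Borel functions of finitely many coordinates. Hence they are measurable, and so is their pointwise limit $T$ on $G$.

\section{Limit theorems for $I(1)$ and $I(0)$ series}

\subsection{Asymptotics for $I(1)$ series}

We begin with a deterministic fact about kernel sums.

\begin{lemma}\label{L}
Let $q_N(i,n)$, $1\le i\le n\le N$, be uniformly bounded real numbers. Suppose that $q_N(i,n)\to q(r,s)$ whenever $N\to\infty$, $i/N\to r$ and $n/N\to s$ with $0<r<s\le1$. Then
\[
  f_N(s)=\sum_{i=1}^{\fl{Ns}}K_h(i-\fl{Ns})\,q_N(i,\fl{Ns})
  \;\longrightarrow\;
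  f(s)=\zeta\int_0^sK(\zeta(r-s))\,q(r,s)\,dr
\]
uniformly on $[0,1]$, and $f$ is continuous.
\end{lemma}

\begin{proof}
Let $s_N\to s$ in $[0,1]$ and $n=\fl{Ns_N}$. Then
\[
  f_N(s_N)=\frac Nh\int_0^{n/N}K\Bigl(\frac{\ce{Nr}-n}{h}\Bigr)\,q_N(\ce{Nr},n)\,dr\;\longrightarrow\;f(s)
\]
by bounded convergence, since $n/N\to s$ and the integrand tends to $K(\zeta(r-s))q(r,s)$ for almost every $r\in(0,s)$.

As the sequence $s_N\to s$ was arbitrary, for each $\varepsilon>0$ there is a neighbourhood $V$ of $s$ such that $\sup_{t\in V}|f_N(t)-f(s)|\le\varepsilon$ for all large $N$. Letting $N\to\infty$ gives $|f(t)-f(s)|\le\varepsilon$ on $V$. Thus $f$ is continuous, and $|f_N-f|\le2\varepsilon$ on $V$ for large $N$. Finitely many such neighbourhoods cover $[0,1]$.
\end{proof}

The next statement contains Theorem~2.1 of Steland (2007), which is the assertion for $D[\kappa,1]$ with $\kappa>0$. The case $\kappa=0$ is mentioned there in a remark, without proof.

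\begin{theorem}\label{main}
If (\ref{I1}) holds, then for every $\kappa\in[0,1)$
\[
  U_N(s)\Rightarrow\calU_1(s)=\Phi(B)(s)
  =\frac{\zeta\int_0^sK(\zeta(r-s))\bigl[\int_0^rB(t)\,dt\bigr]^2dr}{s\int_0^sB(t)^2\,dt}
  \qquad\text{in }D[\kappa,1],
\]
and the paths of $\calU_1$ are a.s.\ continuous on $[0,1]$.
\end{theorem}

\begin{proof}
Let $T_N(x)$ be the process (\ref{rep}) computed from the data $x(1/N),\dots,x(N/N)$. By scale invariance, $U_N=T_N(X_N)$. Let $G$ be the set of continuous $x$ with $\int_0^sx^2>0$ for all $s>0$. Almost surely $B(1/l)\ne0$ for all integers $l\ge1$, so $\sigma B\in G$.

If $x_N\to x\in G$ uniformly, $i/N\to r$ and $n/N\to s>0$, convergence of Riemann sums gives
\begin{equation}\label{qlim}
  q_N(i,n)=\frac{\bigl(\frac1N\sum_{j\le i}x_N(j/N)\bigr)^2}{\frac nN\cdot\frac1N\sum_{j\le n}x_N(j/N)^2}
  \;\longrightarrow\;\frac{\bigl(\int_0^rx\bigr)^2}{s\int_0^sx^2}.
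\end{equation}
Since $0\le q_N\le1$, Lemma~\ref{L} shows that $T_N(x_N)\to\Phi(x)$ uniformly and that $\Phi(x)$ is continuous. By the CMT, $U_N\Rightarrow\Phi(\sigma B)=\Phi(B)$ in $D[0,1]$. The limit being continuous, we may restrict to $[\kappa,1]$.
\end{proof}

This completes the proof of the main theorem. The remainder of the paper concerns consequences and related models.

\begin{remark}\label{gen}
The proof applies to triangular arrays, and it gives $U_N\Rightarrow\Phi(X)$ whenever $X_N\Rightarrow X$ and $X\in G$ a.s.
\end{remark}

From now on fix $\kappa\in(0,1)$ and a control limit $c>0$. The stopping time and its continuous-time version are
\[
  R_N=\min\{\fl{\kappa N}\le n\le N:U_N(n/N)<c\},\qquad
  \tau(f)=\inf\{s\in[\kappa,1]:f(s)<c\},
\]
with values $N$ and $1$, respectively, if the set is empty. The argument for the following corollary in Steland (2007) uses the supremum of $\calU_1$. Since $R_N$ is governed by the infimum, we give a different proof.

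\begin{corollary}\label{stop}
If (\ref{I1}) holds, then $R_N/N\stackrel{d}{\to}\tau(\calU_1)$ and
$P(R_N<N)\to P(\min_{[\kappa,1]}\calU_1<c)$.
\end{corollary}

\begin{proof}
Fix $v\in[\kappa,1]$ and put $M_v=\min_{[\kappa,v]}\calU_1$. We first show that $P(M_v=c)=0$. Consider the quadratic forms
\[
  Q_s(x)=\zeta\int_0^sK(\zeta(r-s))\Bigl(\int_0^rx\Bigr)^2dr-cs\int_0^sx^2,\qquad s\in[\kappa,1].
\]
For $g(t)=\sin\omega t$ we have $Q_s(g)\le4\zeta\|K\|_\infty\omega^{-2}-c\kappa\int_0^\kappa g^2$, and this bound tends to $-c\kappa^2/2$ as $\omega\to\infty$. Choose $\omega$ and $\varepsilon>0$ with $Q_s(g)\le-\varepsilon$ for all $s\in[\kappa,1]$.

The normal variable $\xi=\int_0^1g'\,dB\big/\int_0^1(g')^2$ satisfies $\Cov(B(t),\xi)=g(t)\operatorname{Var}\xi$, so it is independent of $B_0=B-\xi g$. Given $B_0$, let
\[
  \psi(z)=\inf_{s\in[\kappa,v]}Q_s(B_0+zg),\qquad z\in\mathbb R.
\]
The function $\psi(z)+\varepsilon z^2$ is real-valued and is an infimum of concave functions. Hence $\psi$ is strictly concave and has at most two zeros. As $M_v=c$ implies $\psi(\xi)=0$ and $\xi$ has a density, $P(M_v=c)=0$.

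For $v\in[\kappa,1)$, Theorem~\ref{main} now gives
\[
  P(R_N/N\le v)=P\Bigl(\inf_{[\kappa,v]}U_N<c\Bigr)\to P(M_v<c).
\]
The limit equals $P(\tau(\calU_1)\le v)$, because $\{M_v<c\}\subset\{\tau(\calU_1)\le v\}\subset\{M_v\le c\}$. For $v\notin[\kappa,1)$ the distribution functions converge trivially. The second assertion follows in the same way from $\{R_N<N\}=\{\inf_{[\kappa,1)}U_N<c\}$.
\end{proof}

\subsection{Asymptotics for $I(0)$ series}

For stationary data the denominator has a nonrandom limit, and Lemma~\ref{L} is applied to the numerator alone. With $n=\fl{Ns}$ put
\[
  A_N(s)=\frac1N\sum_{i\le n}K_h(i-n)\Bigl(\sum_{j\le i}Y_j\Bigr)^2,\qquad
  V_i=Y_i^2+2\sum_{l=1}^mw(l,m)Y_iY_{i+l}.
\]
Then $nU_N(s)=A_N(s)/(N^{-1}\sum_{i\le n}Y_i^2)$, and the statistic with Newey--West normalisation is $\widetilde U_N(s)=A_N(s)/(N^{-1}\sum_{i\le n}V_i)$. As usual, the weights are uniformly bounded and $w(l,m)\to1$ as $m\to\infty$ for each $l$.

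The following result corresponds to Theorems~2.2 and~2.3 of Steland (2007). We read the fourth-moment condition stated there as a condition on covariances.

\begin{theorem}
Let $\{u_n\}$ be a weakly stationary $I(0)$ series with mean zero.
\begin{itemize}
\item[(i)] Let $\{u_n^2\}$ be weakly stationary with $\Cov(u_1^2,u_{1+l}^2)\to0$. Let $Y_i=\mu_{N,i}+u_i$, where the constants $\mu_{N,i}\in[0,M]$ satisfy $N^{-1/2}\sum_{i\le Nt}\mu_{N,i}\to\mu(t)$ uniformly. Then
\[
  \fl{Ns}U_N(s)\Rightarrow\frac{\zeta}{sEu_1^2}\int_0^sK(\zeta(r-s))[\mu(r)+\sigma B(r)]^2dr\qquad\text{in }D[\kappa,1].
\]
\item[(ii)] Let $Y_i=u_i$ be strictly stationary and $\alpha$-mixing, with $E|u_1|^{4\nu}<\infty$ and $\sum_jj^2\alpha(j)^{(\nu-1)/\nu}<\infty$ for some $\nu>1$. If $m\to\infty$ and $m=o(N^{1/2})$, then
\[
  \widetilde U_N(s)\Rightarrow\frac\zeta s\int_0^sK(\zeta(r-s))B(r)^2dr\qquad\text{in }D[\kappa,1].
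\]
\end{itemize}
Both limits have continuous paths.
\end{theorem}

\begin{proof}
Put $\mu=0$ in (ii). In (i), $\mu$ is continuous, being a uniform limit of step functions with jumps at most $MN^{-1/2}$. The normalised partial sums of the $Y_i$ converge weakly to $\mu+\sigma B$. Lemma~\ref{L} with $q_N(i,n)=x_N(i/N)^2$ and the CMT give
\[
  A_N(s)\Rightarrow\zeta\int_0^sK(\zeta(r-s))[\mu(r)+\sigma B(r)]^2dr,
\]
with a continuous limit. By Slutsky's lemma it remains to show that the denominators tend to $sEu_1^2$ and $s\sigma^2$, uniformly in probability.

(i) Chebyshev's inequality gives $N^{-1}\sum_{i\le Ns}u_i^2\to sEu_1^2$ in probability for each $s$. Since $N^{-1}\sum_{i\le N}\mu_{N,i}^2=O(N^{-1/2})$, the same holds for $Y_i^2$. Monotonicity in $s$ makes the convergence uniform.

(ii) Under the stated conditions the autocovariances $\gamma_j$ and the fourth-order cumulants are absolutely summable (Andrews, 1991, Lemma~1). Hence $EW_N(1)^4$ is bounded, so that $\sigma^2=\sum_j\gamma_j=\lim EV_1$. Summing the identity
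\[
  \Cov(u_0u_l,u_ju_{j+l'})=\gamma_j\gamma_{j+l'-l}+\gamma_{j+l'}\gamma_{j-l}+\operatorname{cum}(u_0,u_l,u_j,u_{j+l'})
\]
in absolute value over $j\in\mathbb Z$ and $0\le l,l'\le m$ gives $\sum_j|\Cov(V_0,V_j)|\le Cm$. Thus $H_n=\sum_{i\le n}(V_i-EV_i)$ satisfies $E(H_n-H_{n'})^2\le Cm|n-n'|$. Let $b=\ce{N^{1/2}}$, and write $H_n=H_{n'}+(H_n-H_{n'})$ with $n'=b\fl{n/b}$. Bounding maxima by sums yields
\[
  E\max_{n\le N}H_n^2\le2(N/b)\,CmN+2N\,Cmb=O(mN^{3/2})=o(N^2).\qedhere
\]
\end{proof}

\subsection{Asymptotics for local-to-unity series}

Let $\{u_n\}$ be $I(0)$, let $a\in\mathbb R$, and define
\[
  Y_{N,0}=0,\qquad Y_{N,n}=(1+a/N)Y_{N,n-1}+u_n.
\]
This is the array used in the proof of Theorem~2.4 of Steland (2007). Its convergence to the Ornstein--Uhlenbeck process $\calZ(t)=\int_0^te^{a(t-r)}dB(r)$ is well known, see Phillips (1987). We include the short argument.

\begin{theorem}
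In this model $U_N\Rightarrow\Phi(\calZ)$ in $D[0,1]$, and $R_N/N\stackrel{d}{\to}\tau(\Phi(\calZ))$.
\end{theorem}

\begin{proof}
Summation by parts gives
\[
  N^{-1/2}Y_{N,n}=W_N(n/N)+\frac aN\sum_{i<n}(1+a/N)^{n-1-i}\,W_N(i/N).
\]
Put $n=\fl{Nt}$ and replace $W_N$ by functions converging uniformly to a continuous $x$. The right side then converges uniformly to $Lx(t)=x(t)+a\int_0^te^{a(t-r)}x(r)\,dr$. By the CMT, $X_N\Rightarrow\sigma LB=\sigma\calZ$. Each $\calZ(1/l)$ is a.s.\ nonzero, so Remark~\ref{gen} applies.

For the stopping time, decompose $B$ as in Corollary~\ref{stop}, but along the function $g(t)-a\int_0^tg$, which $L$ maps to $g$. Then $\calZ=LB_0+\xi g$ with $\xi$ independent of $LB_0$, and that proof applies to $\calZ$.
\end{proof}

\section{Models with a change-point}

Let $\{u_n\}$ be $I(0)$, let $\vartheta\in(0,1)$, and put $p=\fl{N\vartheta}$. We consider the two models of Steland (2007, Section~3). The stationarity and moment assumptions made there will not be needed.

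In both models we regard the data as a function of the partial sum process of $\{u_n\}$. By the CMT we may replace that process by deterministic functions $x_N$ converging uniformly to $x$. Here $x$ is continuous and has unbounded variation on every nondegenerate interval, as almost all Brownian paths do. The role of $N^{-1/2}u_j$ is then played by
\[
  d_j=x_N(j/N)-x_N((j-1)/N),\qquad\text{and}\qquad\max_{j\le N}|d_j|\to0.
\]
Write $y_1,\dots,y_N$ for the resulting data. If the step functions $y_{\ce{Nt}}$ converge boundedly and almost everywhere to $y(t)$, then the limit (\ref{qlim}) holds with $y$ in place of $x$ for every $s$ with $\int_0^sy^2>0$.

\subsection{From $I(0)$ to $I(1)$}

Let $Y_i=u_i$ for $i<p$ and $Y_i=Y_{i-1}+u_i$ for $i\ge p$.

\begin{theorem}
In this model $U_N\Rightarrow\Phi\bigl((B-B(\vartheta))\ind_{[\vartheta,1]}\bigr)$ in $D[0,1]$. The limit is continuous and vanishes on $[0,\vartheta]$.
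\end{theorem}

\begin{proof}
We have $y_j=d_j$ for $j<p$ and $y_j=x_N(j/N)-x_N((p-2)/N)$ for $j\ge p$. Hence $y=(x-x(\vartheta))\ind_{[\vartheta,1]}$, which gives the limit of $q_N(i,n)$ for $s>\vartheta$. If $0<r<s\le\vartheta$, then eventually $i<p$, and by Cauchy--Schwarz
\[
  q_N(i,n)\le\frac{(x_N(i/N)-x_N(0))^2}{\bigl(\sum_{j\le i}|d_j|\bigr)^2}\to0.
\]
Indeed, $\liminf\sum_{j\le i}|d_j|$ is at least the variation of $x$ along any fixed partition of $[0,r/2]$, and is therefore infinite. Now apply Lemma~\ref{L}.
\end{proof}

\begin{remark}
The formula in Theorem~3.1 of the arXiv version of Steland (2007) has $B(t)$ in the numerator and $B(t)+B(\vartheta)$ in the denominator. Both should read $B(t)-B(\vartheta)$, since the rescaled walk starts from $0$ at time $\vartheta$.
\end{remark}

\subsection{From $I(1)$ to $I(0)$}

Let $Y_i=u_0+\dots+u_i$ for $i<p$ and $Y_i=\eta u_i$ for $i\ge p$, where $\eta>0$. This is the change that $R_N$ is designed to detect.

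\begin{theorem}
In this model $U_N\Rightarrow\Phi(B\ind_{[0,\vartheta)})$ in $D[0,1]$, the limit is continuous, and $R_N/N\stackrel{d}{\to}\tau(\Phi(B\ind_{[0,\vartheta)}))$.
\end{theorem}

\begin{proof}
Take $W_N+N^{-1/2}u_0\Rightarrow\sigma B$ as the partial sum process. Then $y_j=x_N(j/N)$ for $j<p$ and $y_j=\eta d_j$ for $j\ge p$. Thus $y=x\ind_{[0,\vartheta)}$ and $\int_0^sy^2>0$ for all $s>0$, so Lemma~\ref{L} applies. For the stopping time, multiply the decomposition $B=B_0+\xi g$ in Corollary~\ref{stop} by $\ind_{[0,\vartheta)}$. The bound on $Q_s$ holds for $g\ind_{[0,\vartheta)}$ with $\int_0^{\min(\kappa,\vartheta)}g^2$ in place of $\int_0^\kappa g^2$, and the rest of that proof is unchanged.
\end{proof}

\section{Conclusions}

The variance-ratio process is a kernel sum of terms in $[0,1]$. This reduces its $I(1)$ limit theorem to a limit of Riemann sums, bounded convergence and one application of the continuous mapping theorem. The bound does not deteriorate when the denominator is small, so neither the time origin nor the onset of a random walk requires a separate uniform estimate.

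\section*{References}
\begingroup
\small\parindent=0pt\parskip=4pt

Andrews, D.W.K. (1991). Heteroskedasticity and autocorrelation consistent covariance matrix estimation. {\em Econometrica} 59, 817--858.

Billingsley, P. (1968). {\em Convergence of Probability Measures}. Wiley, New York.

Breitung, J. (2002). Nonparametric tests for unit roots and cointegration. {\em Journal of Econometrics} 108, 343--363.

Davydov, Yu.A., Lifshits, M.A. and Smorodina, N.V. (1998). {\em Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society, Providence.

Kwiatkowski, D., Phillips, P.C.B., Schmidt, P. and Shin, Y. (1992). Testing the null hypothesis of stationarity against the alternative of a unit root. {\em Journal of Econometrics} 54, 159--178.

Phillips, P.C.B. (1987). Towards a unified asymptotic theory for autoregression. {\em Biometrika} 74, 535--547.

Steland, A. (2007). Monitoring procedures to detect unit roots and stationarity. {\em Econometric Theory} 23, 1108--1135. Numbering and formulas are cited from arXiv:1001.1831.

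Steland, A. (2008). Sequentially updated residuals and detection of stationary errors in polynomial regression models. {\em Sequential Analysis} 27, 304--329. arXiv:1001.1845.

\endgroup
\end{document}
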